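\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\title{Spectra of Random Graph Lifts by Extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}  \newtheorem{ther}{Theorem}
\theoremstyle{plain}  \newtheorem{lem}[ther]{Lemma}
\theoremstyle{plain}  \newtheorem{cor}[ther]{Corollary}
\theoremstyle{remark} \newtheorem{remark}[ther]{Remark}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\section*{Abstract}

Let $\lambda_1$ be the spectral radius of a finite connected graph $G$, and
$\rho$ that of its universal covering tree. Linial and Puder proved that the
new eigenvalues of almost every $n$-lift of $G$ are
$O(\lambda_1^{1/3}\rho^{2/3})$. We give a short, self-contained proof of their
theorem, in the optimal form $\rho+o(1)$ due to Bordenave and Collins.

The proof needs only the first-order information on formal words that goes
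back to Broder and Shamir. We apply the trace method to a power of one
explicit polynomial. The resulting expected trace is bounded trivially for a
few lifts of size about $n^{1/4}$, and Lagrange's interpolation formula
carries this bound over to size $n$. This step replaces all the analytic
tools of the polynomial method of Chen, Garza-Vargas, Tropp and van Handel.

\section{Introduction}

Fix a finite connected graph $G=(V,E)$ with arbitrarily oriented edges
$g_1,\ldots,g_k$, $k\ge1$. Multiple edges are allowed, and so are loops, which
count twice in degrees and in adjacency matrices. A \emph{random $n$-lift} $H$
of $G$ is built from independent uniform permutations
$\sigma_1,\ldots,\sigma_k\in S_n$. Its vertices are the pairs
$(x,j)\in V\times\{1,\ldots,n\}$, and each edge $g_i=(x,y)$ is replaced by the
$n$ edges from $(x,j)$ to $(y,\sigma_i(j))$.

On functions that are constant on every fiber, the adjacency matrix $A_H$ acts
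as $A_G$ does. Let $M_n$ be the restriction of $A_H$ to the orthogonal
complement of these functions. The eigenvalues of $M_n$ are the \emph{new}
eigenvalues of $H$, and we put $\mu_{max}=\|M_n\|$. Write $\lambda_1$ for the
largest eigenvalue of $G$ and $\Delta$ for its maximum degree, so that
$\mu_{max}\le\Delta$. Finally, let $T$ be the universal cover of $G$, and let
$\rho=\|A_T\|$ be the spectral radius of its adjacency operator on
$l_2(V(T))$.

Friedman \cite{fri03} proved that
$\mu_{max}\le\lambda_1^{1/2}\rho^{1/2}+o(1)$ with probability tending to $1$,
and conjectured the bound $\rho+o(1)$. Linial and Puder \cite{lp} obtained
\eqref{eq:lp} below, Puder \cite{pud} reached $\sqrt3\rho+o(1)$, and Bordenave
and Collins \cite{bc} settled the conjecture. Our contribution is a simpler
proof of the following known result.

\begin{ther}\label{ther:main}
For every $\epsilon>0$ there is a constant $C=C(G,\epsilon)$ such that a
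random $n$-lift of $G$ satisfies
\begin{equation}\label{eq:main}
\Pr\left(\mu_{max}\ge\rho+\epsilon\right)\le Cn^{-1/4}.
\end{equation}
In particular, with probability tending to $1$ as $n\to\infty$,
\begin{equation}\label{eq:lp}
\mu_{max}<\max\left(1,3\left(\frac{\rho}{\lambda_1}\right)^{2/3}\right)
\lambda_1^{1/3}\rho^{2/3}+\epsilon
\;\le\;3\lambda_1^{1/3}\rho^{2/3}+\epsilon .
\end{equation}
\end{ther}

\begin{remark}
To deduce \eqref{eq:lp} from \eqref{eq:main} we only need $\rho\le\lambda_1$.
For this, pull the Perron eigenvector of $G$ back to a positive function
$\psi$ on $V(T)$, so that $A_T\psi=\lambda_1\psi$. Summing
$2|f(x)f(y)|\le f(x)^2\frac{\psi(y)}{\psi(x)}+f(y)^2\frac{\psi(x)}{\psi(y)}$
over the edges of $T$ gives $|\langle A_Tf,f\rangle|\le\lambda_1\|f\|^2$.
\end{remark}

By a theorem of Greenberg \cite{gre}, no smaller number can replace $\rho$ in
\eqref{eq:main}. For a $d$-regular base graph $\rho=2\sqrt{d-1}$, and the
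lifts of a bouquet of $d/2$ loops form the permutation model of random
$d$-regular graphs. Thus the next statement includes Friedman's theorem for
that model \cite{fri08} (see also \cite{bor}).

\begin{cor}
If $G$ is $d$-regular, $d\ge2$, and $\epsilon>0$, then
$\mu_{max}<2\sqrt{d-1}+\epsilon$ with probability tending to $1$.
\end{cor}

Our starting point is the trace method, as used by Broder and Shamir
\cite{bs}. A word $w$ in the letters $g_1^{\pm1},\ldots,g_k^{\pm1}$ becomes a
permutation when we substitute $\sigma_i$ for $g_i$ and compose from left to
right. Let $X_w^{(n)}$ be the number of its fixed points. We identify a walk
in $G$ with the word that it spells, and write ${\cal CP}_t$ for the set of
closed walks of length $t\ge1$. A walk $w\in{\cal CP}_t$ has exactly
$X_w^{(n)}$ closed lifts in $H$, so
\begin{equation}\label{eq:trace}
\tr M_n^t=\tr A_H^t-\tr A_G^t=\sum_{w\in{\cal CP}_t}\left(X_w^{(n)}-1\right).
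\end{equation}
The expectation of \eqref{eq:trace} has an expansion
$c_0(t)n+c_1(t)+c_2(t)/n+\cdots$. The coefficients $c_0$ and $c_1$ are easy to
estimate, and this is how \cite{bs} and \cite{fri03} proceed. The work in
\cite{lp} goes into $c_2$, and \cite{pud} treats all the coefficients.

To our knowledge, the simplest previous proof of Theorem~\ref{ther:main} is
by the \emph{polynomial method} of Chen, Garza-Vargas, Tropp and van Handel
\cite{cgtv}; see the survey \cite{vh}. It is the closest work to ours, and we
take from it the guiding idea. If a test function $h$ is bounded on
$[-\Delta,\Delta]$, then $\mathbb{E}\tr h(M_n)$ has a trivial bound for
\emph{every} $n$, and this constrains the higher coefficients without any need
to compute them. In \cite{cgtv} the idea is carried out in four steps:
\begin{enumerate}
\item expected traces are shown to be rational in $1/n$, with bounds on the
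degrees;
\item the inequalities of A.~and V.~Markov give control on an interval from
control at the points $1/n$, and then bound the derivatives;
\item Chebyshev expansions and Fourier analysis extend the estimate to smooth
test functions;
\item the first-order term is extended to a compactly supported distribution,
whose support is located from its moments.
\end{enumerate}
Magee, Puder and van Handel \cite{mpv} replace the first step by an expansion
whose order grows with the length of the word.

We need none of these four steps. Our test function is $p^s$, where $p$ is a
fixed polynomial and $s$ is of order $\log n$. An error that is exponential in
the degree is then only a fixed power of $n$, so a crude expansion of
\emph{fixed} order is accurate enough. A polynomial of fixed degree in $1/n$
is controlled by its values at a fixed number of points, and this finishes the
proof. The device is that of Richardson extrapolation \cite{ric}. Expansions
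of fixed order also appear in Friedman's sidestepping lemma \cite{fri08},
which, however, requires structural information on all the coefficients.

Section~\ref{sec:words} treats a single word. Section~\ref{sec:lifts} sums
over the closed walks in $G$ and proves Theorem~\ref{ther:main}. The word
estimates are versions of classical ones, and are proved in full. The new part
is Section~\ref{sbs:proof}. We end with two questions in
Section~\ref{sec:open}.

\section{Word Maps and Their Fixed Points}\label{sec:words}

For a polynomial or power series $F(z)=\sum_iF_iz^i$ and $R>0$, put
\[
\|F\|_R=\sum_i|F_i|R^i .
\]
This norm is subadditive and submultiplicative. Recall that the reduced form
of a word $w$ can be written uniquely as $\alpha w'\alpha^{-1}$, without
cancellation, where $w'$ is cyclically reduced. We call $w'$ the \emph{cyclic
reduction} of $w$.

The exposure argument in the next lemma is from \cite{bs}, and the value of
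$a_1(w)$ is in \cite{nica}. For related expansions see \cite{fri91,lp}.

\begin{lem}\label{lem:word}
For every word $w$ of length $t\ge1$ there is a power series
$\varphi_w(z)=\sum_{i\ge0}a_i(w)z^i$ such that
\[
\|\varphi_w\|_{1/(2t)}\le4^t
\qquad\text{and}\qquad
\mathbb{E}X_w^{(n)}=n\,\varphi_w(1/n)\quad\text{for all }n\ge2t .
\]
If $w$ reduces to the empty word, then $\varphi_w=1$. Otherwise $a_0(w)=0$,
and $a_1(w)$ is the number of integers $d\ge1$ for which $w'$ consists of $d$
copies of some word $u$.
\end{lem}

\begin{proof}
The case of empty $w'$ is clear, so assume that $w'$ is nonempty. Conjugate
permutations have equally many fixed points. By symmetry, therefore,
$\mathbb{E}X_w^{(n)}/n$ is the probability that $w'$ fixes the point $1$.

Start at $1$ and apply the letters of $w'$ one at a time, revealing values of
the permutations only when they are needed. Draw each revealed value
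$\sigma_i(x)=y$ as an edge from $x$ to $y$ labeled $g_i$. Suppose that we are
about to apply $\tau=\sigma_i^{\pm1}$, having visited $v$ points and drawn $e$
edges labeled $g_i$. Note that $e\le v\le t$. If the required value is already
known, the step is \emph{forced} and has probability $1$. Otherwise the next
point is uniform among the $n-e$ points not yet known to be values of $\tau$,
and the $e$ excluded points have all been visited. With $z=1/n$, the step
leads
\begin{itemize}
\item to an unvisited point (a \emph{free} step), with probability
$\dfrac{1-vz}{1-ez}$;
\item to each of the $v-e$ other visited points (a \emph{coincidence}), with
probability $\dfrac{z}{1-ez}$.
\end{itemize}

A \emph{history} is a trajectory whose points are renamed in order of first
appearance. The options at each step, and the numbers $v$ and $e$, depend only
on the history so far and not on $n$. Define the \emph{weight} of a history as
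the product of the above functions of $z$ over its steps. Let $\varphi_w$ be
the sum of the weights of the closed histories, namely those that end at their
starting point. Then $\varphi_w(1/n)$ is the required probability.

For $R=1/(2t)$ we have $\|1/(1-ez)\|_R\le2$. So the factor of a free step has
norm at most $3$, and that of a coincidence has norm at most $1/t$. At every
step the norms of all the options thus add up to at most $4$. By induction on
the number of steps, the norms of the weights of all histories add up to at
most $4^t$.

It remains to find $a_0$ and $a_1$. A history with $c$ coincidences has weight
$z^c(1+O(z))$, and the connected graph that it draws has $c-1$ more edges than
vertices. As $w'$ is cyclically reduced, a closed history never backtracks,
even across its starting point. So all degrees in its graph are at least $2$.
Hence $c\ge1$, with equality exactly when the graph is a cycle. In that case
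the history winds around the cycle some number $d$ of times, and $w'=u^d$,
where $u$ is the word read in one turn. Conversely, if $w'$ consists of $d$
copies of $u$, then $u$ is cyclically reduced. In the cycle spelling $u$, no
two edges with the same label share a head or share a tail, so winding $d$
times around it is a possible history. Thus there is exactly one closed
history with $c=1$ for each such $d$.
\end{proof}

\section{The New Eigenvalues of a Random Lift}\label{sec:lifts}

In view of \eqref{eq:trace}, we define for $t\ge1$
\[
c_1(t)=\sum_{w\in{\cal CP}_t}\bigl(a_1(w)-1\bigr),
\qquad
c_i(t)=\sum_{w\in{\cal CP}_t}a_i(w)\quad(i\ne1).
\]

\begin{lem}\label{lem:expansion}
For every $r\ge1$ there is a constant $C_r=C_r(G)$ such that, for all $t\ge1$
and $n\ge2t$,
\[
\left|\,\mathbb{E}\tr M_n^t-\sum_{i=0}^rc_i(t)\,n^{1-i}\right|
\le C_r\,\frac{(5\Delta)^t}{n^r}.
\]
\end{lem}

\begin{proof}
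By Lemma~\ref{lem:word}, each $w\in{\cal CP}_t$ satisfies
$\sum_{i>r}|a_i(w)|n^{-i}\le4^t(2t/n)^{r+1}$. Multiply by $n$, sum over the at
most $|V|\Delta^t$ closed walks, and use that $(2t)^{r+1}(4/5)^t$ is bounded
in $t$.
\end{proof}

It matters below that the base $5\Delta$ does not depend on $r$.

\subsection{The First Two Coefficients}

The following count is a slightly shortened form of an argument of Friedman
\cite[Lemma 2.4]{fri03}, who built on Buck \cite{buc}.

\begin{lem}\label{lem:count}
For every $t\ge1$ we have $|c_0(t)|+|c_1(t)|\le3|V|t^3\rho^t$.
\end{lem}

\begin{proof}
Given $x\in V$, identify the vertices of $T$ with the reduced walks $u$ in $G$
that start at $x$. Let $N_j(u)$ be the number of walks of length $j$ from $x$
that reduce to $u$. The vector $N_j$ is the image under $A_T^j$ of the
indicator of the empty walk, so
\begin{equation}\label{eq:l2}
\sum_uN_j(u)^2\le\rho^{2j}.
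\end{equation}
By Lemma~\ref{lem:word}, $c_0(t)$ counts the walks in ${\cal CP}_t$ that
reduce to the empty word. Hence $0\le c_0(t)\le|V|\rho^t$. The same lemma
gives $c_1(t)=D-c_0(t)$, where $D$ counts the pairs $(w,d)$ such that
$w\in{\cal CP}_t$, $d\ge2$, and $w'=u^d$ for a nonempty cyclically reduced
$u$. It suffices to show that $D\le|V|t^3\rho^t$.

For such a pair, the reduced form of $w$ is $\alpha u^d\alpha^{-1}$. A walk in
a tree visits, in order, all the vertices of the path between its endpoints.
Applying this to a lift of $w$ to $T$, we can write $w=w_1w_2w_3$, where the
three pieces reduce to $\alpha$, $u$ and $u^{d-1}\alpha^{-1}$. Then $w_3w_1$
is a walk that reduces to $u^{d-1}$.

Fix $d$, the length of $w_1$, the length $j$ of $w_2$, and the first vertex
$x$ of $u$. There are at most $t^3|V|$ ways to do so. Now $w$ is determined by
the two walks $w_2$ and $w_3w_1$, and the number of choices for these is at
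most
\[
\sum_uN_j(u)\,N_{t-j}(u^{d-1})\le\rho^j\rho^{t-j}=\rho^t .
\]
Here $u$ runs over the nonempty cyclically reduced closed walks at $x$. The
inequality follows from Cauchy--Schwarz and \eqref{eq:l2}, because
$u\mapsto u^{d-1}$ is injective.
\end{proof}

\subsection{The Proof of Theorem \ref{ther:main}}\label{sbs:proof}

Put $\theta=\rho+\epsilon/2$ and $\kappa=\rho+\epsilon$. We may assume that
$\kappa\le\Delta$, since $\mu_{max}\le\Delta$. We first choose a polynomial
that detects eigenvalues beyond $\kappa$. Polynomials of this shape are
familiar from elementary proofs of the Weierstrass approximation theorem
\cite{bd}.

\begin{lem}\label{lem:poly}
There is a real polynomial $p$ with $p(0)=0$ such that
\begin{enumerate}
\item[(i)] $0\le p(x)\le1$ for $|x|\le\Delta$;
\item[(ii)] $p(x)\ge1/2$ for $\kappa\le|x|\le\Delta$;
\item[(iii)] $\|p\|_\theta\le2^{-8}$.
\end{enumerate}
\end{lem}

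\begin{proof}
For a positive even integer $q$, let
\[
p(x)=1-\bigl(1-(x/\Delta)^q\bigr)^Q,
\qquad Q=\left\lceil(\Delta/\kappa)^q\right\rceil\le2(\Delta/\kappa)^q .
\]
Property (i) is clear. For $\kappa\le|x|\le\Delta$ we have
$1-p(x)\le\exp(-Q(\kappa/\Delta)^q)\le\exp(-1)$, which gives (ii). Finally,
\[
\|p\|_\theta=\bigl(1+(\theta/\Delta)^q\bigr)^Q-1
\le\exp\bigl(2(\theta/\kappa)^q\bigr)-1,
\]
and this tends to $0$ as $q\to\infty$.
\end{proof}

Fix such a $p$, and then an integer $r\ge2$ with $2^r\ge\|p\|_{5\Delta}$. From
now on, implied constants may depend on $G,\epsilon,p$ and $r$, all of which
are independent of $n$.

Given $n$, let $m=2^s$ be the power of two with $m^4\le n<16m^4$, and set
\[
h(x)=p(x)^s=\sum_{t\ge1}h_tx^t .
\]
We may assume that $n$ is so large that $s\ge1$, $m\ge2\deg h=2s\deg p$ and
$n\ge rm$. By submultiplicativity,
\begin{equation}\label{eq:norms}
\|h\|_\theta\le m^{-8}=O(n^{-2}),\qquad\|h\|_{5\Delta}\le m^r .
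\end{equation}
Keeping $h$ fixed, we let the size of the lift vary, and consider
\[
f(\ell)=\mathbb{E}\tr h(M_\ell),\qquad m\le\ell\le n .
\]
The matrix $M_\ell$ has fewer than $|V|\ell$ eigenvalues, all in
$[-\Delta,\Delta]$. So (i) gives the trivial bound
\begin{equation}\label{eq:trivial}
0\le f(\ell)\le|V|\ell .
\end{equation}

Next, put $\gamma_i=\sum_th_tc_i(t)$. Since $\ell\ge2\deg h$, we can apply
Lemma~\ref{lem:expansion} to each monomial of $h$. Together with
\eqref{eq:norms} this gives
\[
f(\ell)=\sum_{i=0}^r\gamma_i\,\ell^{1-i}+O\bigl((m/\ell)^r\bigr).
\]
As $t^3\rho^t=O(\theta^t)$, Lemma~\ref{lem:count} shows that
$|\gamma_0|+|\gamma_1|=O(\|h\|_\theta)=O(n^{-2})$. Now multiply the expansion
by $\ell$. The terms $\gamma_0\ell^2$ and $\gamma_1\ell$ are $O(1)$, and
$\ell(m/\ell)^r\le m$. Hence, uniformly for $m\le\ell\le n$,
\begin{equation}\label{eq:key}
\ell f(\ell)=P(1/\ell)+O(m),
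\qquad\text{where }P(z)=\sum_{i=2}^r\gamma_iz^{i-2}.
\end{equation}

We use \eqref{eq:key} twice. First, at the small sizes $\ell=m,2m,\ldots,rm$,
it combines with \eqref{eq:trivial} to give $P(1/\ell)=O(m^2)$. The degree of
$P$ is less than $r$, so by Lagrange's formula
\[
P\left(\frac1n\right)
=\sum_{j=1}^rP\left(\frac1{jm}\right)
\prod_{\substack{1\le i\le r\\ i\ne j}}\frac{m/n-1/i}{1/j-1/i}
=O(m^2),
\]
because every factor in the product has absolute value at most $r^2$. Second,
at $\ell=n$, \eqref{eq:key} now yields
\[
f(n)=O(m^2/n).
\]

If $\mu_{max}\ge\kappa$, then $\tr h(M_n)\ge2^{-s}=1/m$ by (i) and (ii). The
random variable $\tr h(M_n)$ is nonnegative, and so
\[
\Pr(\mu_{max}\ge\rho+\epsilon)\le m\,f(n)=O(m^3/n)=O(n^{-1/4}).
\]
This proves Theorem~\ref{ther:main}. \qed

\begin{remark}
The exponent $1/4$ was chosen for convenience. For any integer $K\ge4$, take
$m^K\le n<(2m)^K$ and require $\|p\|_\theta\le4^{-K}$ in (iii). The same lines
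then give the bound $O(n^{-1+3/K})$.
\end{remark}

\section{Open Problems}\label{sec:open}

\begin{itemize}
\item The longer argument of \cite{cgtv} gives more than
Theorem~\ref{ther:main}. It applies to arbitrary noncommutative polynomials in
random permutations, and it gives a tail bound of order $1/n$ with polynomial
dependence on $1/\epsilon$. Our constant $C(G,\epsilon)$ grows much faster as
$\epsilon\to0$. Can a better choice of $p$ and of the interpolation points
give a polynomial dependence with an equally short proof?
\item Section~\ref{sbs:proof} uses only Lemmas~\ref{lem:expansion} and
\ref{lem:count} and the fact that $M_n$ is self-adjoint, of bounded norm and
of dimension $O(n)$. It needs no control on how $C_r$ grows with $r$. Are
there natural models of random covers that satisfy these hypotheses but not
the effective expansion assumed in \cite{mpv}?
\end{itemize}

\end{document}
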